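\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{maindef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\RG}{R\Gamma}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

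\title[Bounded multiplicities mod $\ell$]{Bounded multiplicities mod $\ell$ for spherical subgroups of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aizenbud--Avni and Shechter showed that the multiplicities of complex representations in a spherical space over $\F_q$ stay bounded as $q$ grows. We prove the same for representations in every characteristic $\ell\nmid q$, uniformly in $\ell$. The bound is explicit, holds in every defining characteristic, and depends on the spherical subgroup only through the number of components of its intersections with Borel subgroups. For connected spherical subgroups we also bound the higher Ext groups in each degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a finite field $\F_q$ of characteristic $p$, with Frobenius endomorphism $F$, and let $k$ be an algebraically closed field of characteristic $\ell\neq p$, possibly zero. A closed subgroup $H\subset G$ is \emph{spherical} if it has finitely many orbits on the flag variety of $G$. Whittaker, Bessel and Shalika models, Rankin--Selberg pairings and symmetric periods are all governed by spaces $\Hom_{H^F}(V,\chi)$, where $H$ is spherical, $V$ is an irreducible $k$-representation of $G^F$, and $\chi$ is a character of $H^F$. The first question about such a space is whether its dimension is bounded independently of $q$ and $V$.

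For $k=\mathbb{C}$ this has a long history. Multiplicities of Deligne--Lusztig characters were computed by Lusztig for symmetric subgroups \cite{Lus}, and by Reeder for certain restriction problems \cite{Ree}. Aizenbud and Avni \cite{AA} conjectured that the multiplicities in $\mathbb{C}[\mathcal{X}(\F_q)]$ are bounded for every spherical scheme $\mathcal{X}$, and proved this in type $A$. Shechter \cite{She} proved it in general.

These works express a multiplicity as an average of character values, which is impossible once $\ell$ divides $|H^F|$. In that case, multiplicity one theorems are available for certain Gelfand pairs \cite{Sec,Zha}, but to our knowledge no bound has been proved for general spherical subgroups. Replacing $V$ by its projective cover $P(V)$ gives an upper bound that can be computed in characteristic zero. However, this number is unbounded already for $G=\Gm$ and $H=1$, where it is the $\ell$-part of $q-1$.

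We settle the question for all $\ell\neq p$. The answer involves a single invariant of $H$.

\begin{maindef}
Let $\kappa(H)$ be the largest number of connected components of $H\cap B'$, as $B'$ ranges over the Borel subgroups of $G$ over $\overline{\F}_q$. A character $\chi:H^F\to k^\times$ is \emph{geometric} if it is trivial on $[H^\circ,H^\circ]^F$.
\end{maindef}

The characters defining Whittaker, Bessel and Shalika models are geometric.

\begin{mainthm}\label{thm:A}
Let $H$ be an $F$-stable spherical subgroup of $G$ and let $\chi$ be a geometric character of $H^F$. For every irreducible $k$-representation $V$ of $G^F$,
\[
\dim\Hom_{H^F}(V,\chi)\leq 6^{\dim G}\,\kappa(H).
\]
The same bound holds for $\Hom_{H^F}(\chi,V)$.
\end{mainthm}

There is no hypothesis on $p$ or $q$, and $H$ need not be reductive or lift to characteristic zero. The linear dependence on $\kappa(H)$ cannot be improved; see Appendix~\ref{app}. Since taking $H^F$-invariants is not exact, there are also higher multiplicities, and these are bounded as well.

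\begin{mainthm}\label{thm:B}
Suppose in addition that $H$ is connected. There are constants $C(r,i)$, depending only on the rank $r$ of $G$ and on $i\geq0$, such that
\[
\dim\Ext^i_{H^F}(V,\chi)\leq C(r,i)\,\kappa(H).
\]
\end{mainthm}

From Theorem~\ref{thm:A} we obtain the modular form of the conjecture of Aizenbud and Avni over finite fields.

\begin{maincor}\label{cor:C}
Let $\mathcal{G}$ be a reductive group scheme over $\mathbb{Z}$ acting on a scheme $\mathcal{X}$ of finite type, with finitely many Borel orbits on each geometric fiber. Then
$\dim\Hom_{\mathcal{G}(\F_q)}(V,k[\mathcal{X}(\F_q)])$
is bounded independently of $q$, of $k$, and of the irreducible representation $V$.
\end{maincor}

In the standard examples $\kappa(H)$ is easy to estimate.

\begin{maincor}\label{cor:D}
\begin{enumerate}
\item Let $p$ be odd, let $\sigma$ be an involution of $G$ commuting with $F$, and let $H$ be an $F$-stable subgroup with $(G^\sigma)^\circ\subset H\subset G^\sigma$. Then the multiplicities in Theorem~\ref{thm:A} are at most $8^{\dim G}$.
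\item Let $G_n$ denote either $\GL_n(\F_q)$ or $\mathrm{U}_n(\F_q)$. If $V$ and $V'$ are irreducible $k$-representations of $G_{n+1}$ and $G_n$, then $\dim\Hom_{G_n}(V,V')\leq 6^{(n+1)^2+n^2}$.
\end{enumerate}
\end{maincor}

The main point is to replace character sums by Betti numbers. Results of Bonnaf\'e and Rouquier on the position of $P(V)$ in Deligne--Lusztig complexes allow us to embed $V$ in the \emph{lowest} compactly supported cohomology group of a rank one local system. In the lowest degree, $H^F$-invariants agree with hypercohomology, and hypercohomology is subadditive over stratifications.

We then stratify by $H$-orbits and remove $H^F$ with the Lang map, as in the Euler characteristic computations of \cite{DL,Lus}. The varieties that remain no longer involve $F$. We bound their cohomology one simple reflection at a time, following the sheaf-theoretic Hecke action of Lusztig--Vogan \cite{LV} and Mars--Springer \cite{MS}. For Theorem~\ref{thm:B} we need the same estimate for local systems of rank one over Artinian $k$-algebras, so we work in that generality in Section~\ref{sec:estimate}.

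\subsection{Further questions}

\subsubsection{The size of the constants}
We have made no effort to optimize the exponential in Theorem~\ref{thm:A}, and the constants in Theorem~\ref{thm:B} are much larger. It would be useful to know whether the multiplicities are bounded by a fixed power of $|W|\kappa(H)$, where $W$ is the Weyl group.

\subsubsection{Non-spherical subgroups}
If the $H$-orbits on the flag variety depend on $c$ parameters, one expects multiplicities of order at most $q^c$. Our rank one calculation relies on the finiteness of the set of orbits, and we do not treat this case.

\section{Preliminaries}

\subsection{Notation}
Varieties and algebraic groups are taken over $\overline{\F}_q$ and given their reduced structure. Fix an $F$-stable Borel subgroup $B=TU$ with $F$-stable maximal torus $T$, and write $b\mapsto\bar b$ for the projection $B\to T$. Let $r=\dim T$ and $\nu=\dim U$, so that $\dim G=r+2\nu$. Both $\nu$ and $|W|$ are bounded in terms of $r$. The length of $w\in W$ is $|w|$. For a simple reflection $s$ we fix a representative $\dot s$, and we write $U_s$ for the root subgroup and $P_s=B\cup BsB$.

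Multiplicities in characteristic zero agree with those in any characteristic not dividing $p|G^F|$. From now on we therefore take $k=\overline{\F}_\ell$.

Sheaves are constructible \'etale sheaves of $k$-vector spaces, and Tate twists are ignored. For a complex $K$ of vector spaces, $b(K)$ denotes the total dimension of its cohomology. If a finite group $\Gamma$ acts freely on $Y$ with quotient $\pi:Y\to X$, then $\RG(\Gamma,\pi_*\pi^*\cF)=\cF$ for every sheaf $\cF$ on $X$. Hence
\begin{equation}\label{eq:free}
\RG\big(\Gamma,\RG_c(Y,\pi^*\cF)\big)=\RG_c(X,\cF),
\end{equation}
compatibly with any commuting action of another finite group.

\subsection{Multiplicative local systems}
Let $R$ be a finite-dimensional commutative local $k$-algebra with maximal ideal $\mathfrak m$. An \'etale isogeny $D'\to D$ of connected commutative groups, together with an $R^\times$-valued character of its kernel, defines a local system of free $R$-modules of rank one on $D$. An $R$-local system on a connected group $J$ is called \emph{multiplicative} if it is pulled back from one of these along a homomorphism $J\to D$.

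Multiplicative local systems are stable under tensor products and under pullback by homomorphisms. If $\cL$ is multiplicative, its pullback under the product map is $\cL\boxtimes_R\cL$, and $\cL$ becomes constant on a connected isogenous cover of $J$. On a torus, $\cL$ has monodromy of order prime to $p$.

\begin{lemma}\label{lem:solvable}
Let $J$ be a connected solvable group of rank at most $r$, and let $\cL$ be a multiplicative $k$-local system on $J$. Then $b(\RG_c(J,\cL))\leq2^r$, and $\RG_c(J,\cL)=0$ unless $\cL$ is trivial.
\end{lemma}

\begin{proof}
The automorphism $(x,y)\mapsto(x,xy)$ of $J\times J$ shows that $\cL\otimes H^i_c(J,\cL)$ is a constant sheaf. This gives the vanishing. As a variety, $J$ is the product of an affine space and a torus of dimension at most $r$, which gives the bound for trivial $\cL$.
\end{proof}

\begin{lemma}\label{lem:swan}
Let $J\to D$ be a surjective homomorphism of connected groups, where $D$ is $\Gm$ or $\Ga$. Let $\cF$ be a sheaf on $D$ whose pullback to $J$ is a sum of copies of one multiplicative $k$-local system. Then $\cF$ is an iterated extension of rank one local systems. These are tame if $D=\Gm$, and have Swan conductor at most $1$ at infinity if $D=\Ga$.
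\end{lemma}

\begin{proof}
After replacing $J$ by a cover, the pullback of $\cF$ is constant. Let $K$ be the reduced kernel. The map $J/K\to D$ is a purely inseparable isogeny, so we may assume that $D=J/K$. The map $J\to J/K^\circ$ is smooth and surjective with connected fibers, so $\cF$ is already constant on $J/K^\circ$.

Thus $\cF$ comes from a representation of the kernel of an \'etale isogeny of connected one-dimensional groups. This kernel is abelian, so $\cF$ is an iterated extension of rank one local systems. For $\Gm$ the kernel has order prime to $p$. For $\Ga$ the isogeny is dominated by a Lang isogeny, so the rank one pieces are Artin--Schreier sheaves of linear functions.
\end{proof}

Suppose that $H$ is connected and $\chi$ is geometric. The Lang map $h\mapsto h^{-1}F(h)$ is an $H^F$-torsor $H\to H$, and the equivariant constant sheaf $\chi$ descends along it to a local system $\cM$. Since $H^F/[H,H]^F=(H/[H,H])^F$, the local system $\cM$ is multiplicative.

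\subsection{Orbits on the flag variety}
The next lemma uses the standard operation of simple reflections on orbits \cite{RS,Kno}.

\begin{lemma}\label{lem:orbits}
Let $H$ be connected and spherical.
\begin{enumerate}
\item For $x\in G$, the image of $(x^{-1}Hx\cap P_s)^\circ$ in $\mathrm{Aut}(P_s/B)=\mathrm{PGL}_2$ contains a maximal torus or a maximal unipotent subgroup.
\item There are at most $3^\nu$ orbits of $H$ on $G/B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $H$-orbits in $HxP_s/B$ correspond bijectively to the orbits of $x^{-1}Hx\cap P_s$ on $P_s/B\cong\mathbb{P}^1$. These are finite in number, so the image in (1) has positive dimension. This proves (1), and shows that there are at most three such orbits.

It follows that the map sending $HxB$ to the dense double coset in $HxP_s$ is at most three-to-one. For a reduced expression $s_1\cdots s_\nu$ of the longest element we have $P_{s_1}\cdots P_{s_\nu}=G$. The composite of the corresponding $\nu$ maps therefore sends every double coset to the dense one, which proves (2).
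\end{proof}

\subsection{Deligne--Lusztig varieties}\label{sub:DL}
For a word $\bw=(s_1,\dots,s_d)$ in the simple reflections, with product $w$, put
\[
E_\bw=Bs_1B\times^B\cdots\times^BBs_dB,\qquad E_\emptyset=B.
\]
Every point of $E_\bw$ is uniquely of the form $e=(u_1\dot s_1,\dots,u_d\dot s_db)$ with $u_i\in U_{s_i}$ and $b\in B$, so $E_\bw\cong\mathbb{A}^d\times B$. Let $\mu(e)\in G$ be the product of the entries, and let $\tau(e)=\bar b\in T$. Then
\begin{equation}\label{eq:tau}
\tau(b_1eb_2)=w^{-1}(\bar b_1)\,\tau(e)\,\bar b_2\qquad(b_1,b_2\in B).
\end{equation}
Define
\[
\wt X(\bw)=\{(g,e)\in G\times E_\bw: g^{-1}F(g)=\mu(e)\},\qquad X(\bw)=\wt X(\bw)/B,
\]
where $(g,e)\cdot b=(gb,b^{-1}eF(b))$. The group $G^F$ acts on the left, and $\wt X(\bw)\to E_\bw$ is a $G^F$-torsor.

\begin{definition}
Let $\cL$ be a multiplicative $R$-local system on $T$. A $G^F$-equivariant $R$-local system on $X(\bw)$ has \emph{type} $\cL$ if its pullback to $\wt X(\bw)$ is equivariantly isomorphic to the pullback of $\tau^*\cL$.
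\end{definition}

When $\bw$ is reduced, $X(\bw)$ is the Deligne--Lusztig variety $X(w)$, which is smooth of pure dimension $|w|$. Put $\dot w=\dot s_1\cdots\dot s_d$, and consider the usual cover
\[
\pi:Y(w)=\{gU:g^{-1}F(g)\in U\dot wU\}\longrightarrow X(w).
\]
It is a torsor under the kernel $T_w$ of the \'etale isogeny
\[
\varphi_w:T\to T,\qquad t\mapsto w^{-1}(t)F(t)^{-1}.
\]
By \eqref{eq:tau}, its pullback to $\wt X(\bw)$ is the cover $\{(g,e,t):\varphi_w(t)=\tau(e)\}$.

Decompose $k[T_w]=\prod_\theta R_\theta$ into local rings, indexed by the characters $\theta:T_w\to k^\times$. Correspondingly,
\[
\pi_*k=\bigoplus_\theta\wt L_{w,\theta},\qquad\varphi_{w*}k=\bigoplus_\theta\wt\cL_{w,\theta}.
\]
The $R_\theta$-local system $\wt L_{w,\theta}$ has type $\wt\cL_{w,\theta}$. Denote the reductions of these two sheaves modulo the maximal ideal by $L_{w,\theta}$ and $\cL_{w,\theta}$. They are also isomorphic to the $\theta$-eigensheaves. For fixed $w$ the local system $\cL_{w,\theta}$ determines $\theta$, because $\varphi_w$ is a connected cover. Set
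\[
C_{w,\theta}=\RG_c(X(w),\wt L_{w,\theta}),\qquad N_{w,\theta}=\RG_c(X(w),L_{w,\theta}).
\]
We call $(w,\theta)$ an \emph{affine pair} if $X(w)$ is affine. In that case both complexes have their cohomology in degrees $[|w|,2|w|]$.

\subsection{Simple modules}\label{sub:simple}
A perfect complex of $k[G^F]$-modules has a \emph{minimal} representative, unique up to isomorphism: a bounded complex of projective modules with no contractible summand. Since projective modules are injective, its differentials kill socles and land in radicals. In particular, it has nonzero cohomology in its lowest and highest degrees. We always identify a perfect complex with its minimal representative.

We use the following known results.
\begin{enumerate}
\item[(I)] The complex $\RG_c(Y(w),k)=\bigoplus_\theta C_{w,\theta}$ is perfect. Its class in the Grothendieck group of projective modules depends only on the $F$-conjugacy class of $w$. The class of $k[G^F]$ is a rational linear combination of these classes \cite[1.6, 3.5, 7.5]{DL}.
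\item[(II)] Let $V$ be simple, and let $w$ be minimal in the Bruhat order such that $P(V)$ is a summand of a term of $\RG_c(Y(w),k)$. Then $P(V)$ occurs only in degree $|w|$ \cite[\S8]{BR03}.
\item[(III)] If $w$ has minimal length in its $F$-conjugacy class, then $X(w)$ is affine \cite{BR08}; see also \cite{OR,He}.
\end{enumerate}
By (I), each $P(V)$ occurs in some $\RG_c(Y(w),k)$. The \emph{level} of $V$ is the least length of such a $w$.

\begin{proposition}\label{prop:embed}
For each simple module $V$ of level $d$ there is an affine pair $(w,\theta)$ with $|w|=d$ such that $P(V)$ is a summand of the term $C_{w,\theta}^d$ and $V$ embeds in $H^d(N_{w,\theta})$.
\end{proposition}

\begin{proof}
Choose $(w,\theta)$ with $|w|=d$ such that $P(V)$ occurs in $C_{w,\theta}$. By (II), $P(V)$ occurs in $\RG_c(Y(w),k)$ only in degree $d$, so its coefficient in the class of this complex is nonzero. By (I), it then occurs for every $F$-conjugate of $w$. Hence $w$ has minimal length in its class, and $X(w)$ is affine by (III).

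It follows that $C_{w,\theta}$ has no terms below degree $d$. The socle $V$ of $P(V)$ is killed by the differential, so $\Hom_{G^F}(V,H^d(C_{w,\theta}))$ is a nonzero $R_\theta$-module. A nonzero element of its socle embeds $V$ in the $\theta$-eigenspace of $H^d_c(Y(w),k)$. Since there is no cohomology below degree $d$, equation \eqref{eq:free} identifies this eigenspace with $H^d(N_{w,\theta})$.
\end{proof}

We fix one such pair for each $V$ and call it \emph{the pair of $V$}.

\section{The main estimate}\label{sec:estimate}

Throughout this section $H$ is connected, $F$-stable and spherical, $\chi$ is a geometric character with local system $\cM$, and $\cL$ is a multiplicative $R$-local system on $T$.

For $y\in G$ put $S_y=H\cap yBy^{-1}$. Let $\cE_y$ be the multiplicative local system on $S_y^\circ$ obtained by tensoring $\cM$ with the pullback of $\cL$ along $z\mapsto\overline{y^{-1}zy}$. Define
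\[
\beta=\max_{y\in G}\ |\pi_0(S_y)|\cdot b\big(\RG_c(S_y^\circ,\cE_y)\big).
\]
All dimensions are taken over $k$. By Lemma~\ref{lem:solvable},
\begin{equation}\label{eq:beta}
\beta\leq2^r\kappa(H)\qquad\text{if }R=k.
\end{equation}

\begin{theorem}\label{thm:estimate}
Let $\bw$ be a word of length $d$, and let $\cF$ be a local system of type $\cL$ on $X(\bw)$. For every $j\geq0$,
\[
\dim H^j\big(H^F,\RG_c(X(\bw),\cF)\otimes\chi\big)\leq3^\nu\,5^d\,2^{j+r}\beta.
\]
\end{theorem}

The proof has three steps. The first two make no use of the Frobenius.

\subsection{A rank one calculation}
Let $H\times B$ act on $G$ by $(h,b)\cdot x=hxb^{-1}$. We call a complex of sheaves of $R$-modules $A$ on $G$ \emph{semi-invariant} if its pullback under the action map is isomorphic to $(\cM\boxtimes\cL')\boxtimes_RA$, where $\cL'$ is the pullback to $B$ of a multiplicative $R$-local system on $T$.

\begin{lemma}\label{lem:rankone}
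Let $A$ be semi-invariant, let $x\in G$, and define $i:U_s\to G$ by $i(u)=xu\dot s$. Then
\[
b\big(\RG_c(U_s,i^*A)\big)\leq5\max_{g\in G}b(A_g).
\]
\end{lemma}

\begin{proof}
After translating $A$ and conjugating $H$, we may assume that $x=1$. By Lemma~\ref{lem:orbits} there is a connected subgroup $J\subset H\cap P_s$ whose image $D$ in $\mathrm{PGL}_2$ is a maximal torus or a maximal unipotent subgroup. Let $\Omega\subset P_s/B$ be the open $D$-orbit. Fix a point $\omega_0\in\Omega$, which identifies $\Omega$ with $D$. Since $\Omega$ misses a point of $P_s/B$, the projection $P_s\to P_s/B$ has a section $\sigma$ over $\Omega$.

Identify $U_s$ with the affine line $U_s\dot sB/B$, and put $\Lambda=U_s\cap\Omega$. The complement $U_s\smallsetminus\Lambda$ has at most two points. It therefore suffices to show that
\[
b\big(\RG_c(\Lambda,i^*A)\big)\leq3\,b(A_{\sigma(\omega_0)}).
\]
Filter $A$ by its cohomology sheaves, and filter each of these by the powers of $\mathfrak m$. The graded pieces are semi-invariant sheaves over $k$, and the dimensions of their stalks add up to that of $A$. So we may assume that $R=k$ and that $A$ is a sheaf.

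For $h\in J$ write $h\sigma(\omega_0)=\sigma(h\omega_0)b_1(h)$ with $b_1(h)\in B$. The morphism $\bar b_1:J\to T$ sends $1$ to $1$, so it is a homomorphism by Rosenlicht's lemma. By semi-invariance, the pullback of $\sigma^*A$ along $J\to\Omega$ is
\[
(\cM|_J\otimes\bar b_1^*\cL')\otimes A_{\sigma(\omega_0)}.
\]
Thus Lemma~\ref{lem:swan} applies to $\sigma^*A$.

On $\Lambda$ the sections $i$ and $\sigma$ differ by a morphism to $B$. Hence $i^*A|_\Lambda$ is the tensor product of $\sigma^*A|_\Lambda$ with a tame local system of rank one. We conclude that $i^*A|_\Lambda$ is an iterated extension of $\dim A_{\sigma(\omega_0)}$ local systems of rank one, and there are two cases.
\begin{itemize}
\item If $D\cong\Gm$, these local systems are tame, and $\Lambda$ is $\mathbb{P}^1$ minus at most three points.
\item If $D\cong\Ga$, each has total Swan conductor at most $1$, and $\Lambda$ is $\mathbb{P}^1$ minus at most two points.
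\end{itemize}
In both cases the Grothendieck--Ogg--Shafarevich formula shows that each piece has Euler characteristic at least $-1$. Its $H^0_c$ vanishes and its $H^2_c$ has dimension at most $1$. So its $H^1_c$ has dimension at most $2$, and each piece contributes at most $3$.
\end{proof}

\subsection{Intersections with Bruhat cells}
For $x,y\in G$ define
\[
Z_\bw(x,y)=\{(z,e)\in H\times E_\bw:x^{-1}zy=\mu(e)\},
\]
and let $\cE$ be the restriction of $\cM\boxtimes\tau^*\cL$ to this variety.

\begin{lemma}\label{lem:bruhat}
We have $b(\RG_c(Z_\bw(x,y),\cE))\leq5^d\beta$.
\end{lemma}

\begin{proof}
We fix $y$ and argue by induction on $d$, for all $x$ at once. If $d=0$, the variety is empty or a coset of $S_y$. Each of its components is a translate of $S_y^\circ$, on which $\cE$ is isomorphic to $\cE_y$. The bound then holds by the definition of $\beta$.

The varieties $Z_\bw(x,y)$ are the fibers of the projection
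\[
f:\{(x,z,e):x^{-1}zy=\mu(e)\}\to G,\qquad(x,z,e)\mapsto x.
\]
Put $A_\bw=Rf_!\cE$, so that we must bound the stalks of $A_\bw$. The map $f$ is equivariant for the action $(h,b)\cdot(x,z,e)=(hxb^{-1},hz,be)$. By \eqref{eq:tau}, the multiplicativity of $\cM$ and $\cL$, and proper base change, $A_\bw$ is semi-invariant.

Now let $\bw=(s,\bw')$. We have $E_\bw=U_s\times E_{\bw'}$, with $\mu(u,e')=u\dot s\mu(e')$ and $\tau(u,e')=\tau(e')$. So $Z_\bw(x,y)$ is the pullback of the family for $\bw'$ along $i(u)=xu\dot s$, and
\[
(A_\bw)_x=\RG_c(U_s,i^*A_{\bw'}).
\]
Lemma~\ref{lem:rankone} completes the induction.
\end{proof}

\subsection{Descent to an orbit}
Let $O=HxB/B$ be an orbit, and let $X_O$ be its preimage under the map $X(\bw)\to G/B$ given by $(g,e)\mapsto gB$. It is locally closed and stable under $H^F$. The orbit $O$ need not be $F$-stable.

\begin{lemma}\label{lem:descent}
We have $\dim H^j(H^F,\RG_c(X_O,\cF)\otimes\chi)\leq2^{j+r}5^d\beta$.
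\end{lemma}

\begin{proof}
Put $S=S_x$ and $X'=\{(h,e)\in H\times E_\bw:(hx,e)\in\wt X(\bw)\}$. This is the base change of $X_O\to O$ along the orbit map $H\to O$. So $S$ acts freely on $X'$, commuting with $H^F$, and $X'/S\to X_O$ is a universal homeomorphism. For a closed subgroup $S'\subset S$, set
\[
h_{S'}(t)=\sum_{j\geq0}\dim H^j\big(H^F,\RG_c(X'/S',\cF)\otimes\chi\big)\,t^j.
\]
We must bound the coefficients of $h_S$. Inequalities between series are meant coefficientwise.

The map $(h,e)\mapsto(h^{-1}F(h),e)$ makes $X'$ an $H^F$-torsor over $Z_\bw(x,F(x))$. Because $\cF$ has type $\cL$, the equivariant sheaf $\cF\otimes\chi$ descends to $\cE$. By \eqref{eq:free} and Lemma~\ref{lem:bruhat}, the series $h_1$ attached to the trivial subgroup is a polynomial with $h_1(1)\leq5^d\beta$.

Choose a chain $1=S_0\subset\dots\subset S_n=S^\circ$ in which each group is normal in the next, with quotient $\Ga$ or $\Gm$. Suppose there are $r'$ quotients of the second kind, and put $a=2n-r'$. Consider the torsor $\rho:X'/S_{i-1}\to X'/S_i$.
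\begin{itemize}
\item For $\Ga$ we have $R\rho_!k=k[-2]$, so $h_{S_i}=t^{-2}h_{S_{i-1}}$.
\item For $\Gm$ there is an $H^F$-equivariant triangle $k[-1]\to R\rho_!k\to k[-2]$. Its long exact sequence gives $h_{S_i}\leq t^2h_{S_i}+t^{-1}h_{S_{i-1}}$.
\end{itemize}
The same descriptions of $R\rho_!k$ show that $t^a$ divides $h_1$. Writing $h_1=t^aQ$, we obtain
\[
h_{S^\circ}\leq\frac{Q(t)}{(1-t^2)^{r'}}\leq\frac{Q(t)}{(1-t)^{r'}}.
\]

It remains to divide by $\Gamma=\pi_0(S)$. The homomorphism $S\to T$ has unipotent kernel, and the image of $S^\circ$ has dimension $r'$. So a Sylow $\ell$-subgroup $\Gamma_\ell$ embeds in a torus of dimension $r-r'$. It is therefore abelian with at most $r-r'$ generators, and the Poincar\'e series of $H^*(\Gamma_\ell,k)$ is at most $(1-t)^{-(r-r')}$. For a $k[\Gamma]$-module $M$, restriction to $\Gamma_\ell$ and d\'evissage give
\[
\dim H^i(\Gamma,M)\leq\dim M\cdot\dim H^i(\Gamma_\ell,k).
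\]
By \eqref{eq:free} and the Hochschild--Serre spectral sequence, $h_S\leq Q(t)/(1-t)^r$. The coefficient of $t^j$ on the right is at most $\binom{j+r}{r}Q(1)\leq2^{j+r}5^d\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
The varieties $X_O$ form an $H^F$-stable stratification of $X(\bw)$. By excision, the dimension in question is at most the sum of the corresponding dimensions for the strata. There are at most $3^\nu$ strata by Lemma~\ref{lem:orbits}, and Lemma~\ref{lem:descent} applies to each.
\end{proof}

\section{Bounded multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Replacing $H$ by $H^\circ$ does not decrease the multiplicities and does not increase $\kappa(H)$, so we may assume that $H$ is connected. The two spaces in the theorem are $(V^\vee\otimes\chi)^{H^F}$ and $(V\otimes\chi^{-1})^{H^F}$. It is thus enough to bound $(V\otimes\chi)^{H^F}$ for all $V$ and $\chi$.

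Let $(w,\theta)$ be the pair of $V$, and put $d=|w|\leq\nu$. The complex $N_{w,\theta}$ has no cohomology below degree $d$. Proposition~\ref{prop:embed} therefore gives
\[
(V\otimes\chi)^{H^F}\hookrightarrow\big(H^d(N_{w,\theta})\otimes\chi\big)^{H^F}=H^d(H^F,N_{w,\theta}\otimes\chi).
\]
By Theorem~\ref{thm:estimate} and \eqref{eq:beta},
\begin{equation}\label{eq:final}
\dim(V\otimes\chi)^{H^F}\leq4^r\,30^\nu\,\kappa(H)\leq6^{r+2\nu}\kappa(H).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The geometric fibers of a morphism of schemes of finite type over $\mathbb{Z}$ have a bounded number of connected components. Apply this to the stabilizer schemes over $\mathcal{X}$ and over the product of $\mathcal{X}$ with the scheme of Borel subgroups. We find that $|\pi_0(H)|$ and $\kappa(H)$ are bounded as $H$ ranges over the stabilizers of geometric points of $\mathcal{X}$. All these stabilizers are spherical.

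The number of $\mathcal{G}$-orbits on a geometric fiber is also bounded. Indeed, a finite set of orbit representatives in characteristic zero spreads out to a set meeting every orbit in all but finitely many characteristics.

By Lang's theorem, the rational points of an orbit with stabilizer $H$ form at most $|\pi_0(H)|$ orbits of $\mathcal{G}(\F_q)$. So $k[\mathcal{X}(\F_q)]$ is a sum of boundedly many modules of the form $k[G^F/H^F]$. Frobenius reciprocity and Theorem~\ref{thm:A} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
In (1), the subgroup $H$ is spherical, and every Borel subgroup $B'$ contains a $\sigma$-stable maximal torus $T'$ \cite{Spr}. Write $B'\cap\sigma(B')=T'\ltimes U'$, so that $G^\sigma\cap B'=T'^\sigma\ltimes U'^\sigma$. The group $U'^\sigma$ is connected because $p$ is odd. The group $\pi_0(T'^\sigma)$ is killed by $2$, so it has order at most $2^r$. Hence $\kappa(H)\leq2^r$, and \eqref{eq:final} gives the bound $8^r30^\nu\leq8^{\dim G}$.

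In (2), we apply Theorem~\ref{thm:A} to $V\boxtimes V'^\vee$ and the standard spherical subgroup $H=\GL_n$ of $\GL_{n+1}\times\GL_n$, with the linear or the unitary Frobenius. Each $H\cap B'$ is the set of invertible elements in an affine subspace of $n\times n$ matrices. So $\kappa(H)=1$.
\end{proof}

\section{Higher Ext groups}

To treat higher degrees we must control the cone of the embedding in Proposition~\ref{prop:embed}. In this section, \emph{bounded} means bounded in terms of $r$ alone. We write $\Hom^*$ for the sum of the Hom spaces of all degrees in the derived category of $k[G^F]$-modules.

\subsection{Pairings of Deligne--Lusztig complexes}
We first express ordinary cohomology through compactly supported cohomology, using the compactification of \cite[\S9]{DL}.

\begin{lemma}\label{lem:boundary}
The dual complex $N_{w,\theta}^\vee$ is an iterated extension of at most $3^{|w|}$ shifts of complexes $\RG_c(X(\bv),\cF_\bv)$. Here $\bv$ is a subword of a reduced word $\bw$ for $w$, and $\cF_\bv$ has type $\cL_{w,\theta}^{-1}$.
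\end{lemma}

\begin{proof}
Put $d=|w|$, $L=L_{w,\theta}^{-1}$ and $\cL=\cL_{w,\theta}^{-1}$. By Poincar\'e duality, $N_{w,\theta}^\vee$ is a shift of $\RG(X(w),L)$.

Replace $E_\bw$ by $\overline E=P_{s_1}\times^B\cdots\times^BP_{s_d}$ in the definition of $X(\bw)$. This gives a smooth projective compactification $j:X(w)\to\overline X$. Its boundary is a union of $d$ smooth $G^F$-stable divisors with normal crossings \cite[9.11]{DL}. The strata of $\overline X$ and $\overline E$ are the $X(\bv)$ and the $E_\bv$.

Let $\cF_\bv$ be the restriction of $j_*L$ to $X(\bv)$. Since $L$ is tame of rank one, purity gives an equivariant isomorphism
\[
(R^ij_*L)|_{X(\bv)}\cong\cF_\bv\otimes\textstyle\bigwedge^i(k^c),
\]
where $c$ is the codimension of the stratum. Filtering by strata and by cohomological degree, we obtain $\sum_\bv2^c=3^d$ pieces of the required form, some of which may vanish.

It remains to find the type of $\cF_\bv$. By smooth base change, its pullback to $\wt X(\bv)$ is the pullback of a sheaf on $E_\bv$, namely the restriction of the direct image of $\tau^*\cL$ under $E_\bw\to\overline E$. This sheaf is either zero or a rank one local system of order prime to $p$. Like $\tau^*\cL$, it transforms by $\cL$ under right multiplication by $B$. So, if nonzero, it has the form $\mathcal{K}\boxtimes\cL$ on $E_\bv\cong\mathbb{A}^{d-c}\times B$. The local system $\mathcal{K}$ on affine space has order prime to $p$, hence is trivial.
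\end{proof}

\begin{lemma}\label{lem:pairing}
The dimension of $\Hom^*(C_{w,\theta},N_{w',\theta'})$ is bounded. It is zero unless $\cL_{w,\theta}$ and $\cL_{w',\theta'}$ lie in the same $W$-orbit.
\end{lemma}

\begin{proof}
Since $C_{w,\theta}$ is perfect, the space in question is dual to $H^*(G^F,C_{w,\theta}\otimes N_{w',\theta'}^\vee)$. By Lemma~\ref{lem:boundary} and the K\"unneth formula, it suffices to consider
\[
H^*\big(G^F,\RG_c(X(w)\times X(\bv),\wt L_{w,\theta}\boxtimes\cF_\bv)\big).
\]
The coefficient complex is perfect with cohomology in degrees $[0,4\nu]$, so only these degrees contribute.

Apply Theorem~\ref{thm:estimate} to the diagonal subgroup of $G\times G$, with trivial $\chi$ and $R=R_\theta$. Each $S_y$ is an intersection of two Borel subgroups of $G$. It is connected, and its quotient by its unipotent radical maps isomorphically to $\{(t,v(t))\}\subset T\times T$ for some $v\in W$. Hence
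\[
\beta\leq\max_{v\in W}\ b\big(\RG_c(T,\wt\cL_{w,\theta}\otimes v^*\cL_{w',\theta'}^{-1})\big).
\]
The complex on the right is a direct summand of $\RG_c(T,\varphi_w^*v^*\cL_{w',\theta'}^{-1})$. So $\beta\leq2^r$ by Lemma~\ref{lem:solvable}, however large $R_\theta$ may be. Finally, $\wt\cL_{w,\theta}$ is an iterated extension of copies of $\cL_{w,\theta}$. The same lemma therefore shows that $\beta=0$ unless $\cL_{w,\theta}\cong v^*\cL_{w',\theta'}$ for some $v$.
\end{proof}

\subsection{Composition lengths}

\begin{proposition}\label{prop:length}
For affine pairs $(w,\theta)$, the $k[G^F]$-module $H^*(N_{w,\theta})$ has bounded length.
\end{proposition}

\begin{proof}
For a perfect complex $Q$, set
\[
\|Q\|=\sum_{(w',\theta')\text{ affine}}\dim\Hom^*(Q,N_{w',\theta'}).
\]
This quantity is subadditive in triangles. The \emph{orbit} of a pair $(w,\theta)$ means the $W$-orbit of $\cL_{w,\theta}$. At most $|W|^2$ pairs share a given orbit. We say that $Q$ is \emph{supported} on an orbit if only pairs with that orbit contribute to $\|Q\|$. By Lemma~\ref{lem:pairing}, $C_{w,\theta}$ is supported on the orbit of $(w,\theta)$, and $\|C_{w,\theta}\|\leq c_0$ for a bounded $c_0$. Define an increasing sequence by $c_d=c_0(1+c_{d-1})^d$.

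We claim that for an affine pair with $|w|=d$, the projective module $C^d_{w,\theta}$ is supported on the orbit $\mathfrak o$ of $(w,\theta)$ and satisfies $\|C^d_{w,\theta}\|\leq c_d$. For $d=0$ this module is the whole complex. For $d>0$ we use induction on $d$, and remove the terms of $C_{w,\theta}$ one at a time, starting from degree $2d$.

Let $Q$ be the complex formed by the terms of degree at most $n$, where $d<n\leq2d$, and suppose that $Q$ is supported on $\mathfrak o$. By minimality, the multiplicity of $P(V)$ in $Q^n$ is $\dim\Hom(H^n(Q),V)$. If $(w',\theta')$ is the pair of $V$ and $d'=|w'|$, then
\[
\Hom(H^n(Q),V)\subset\Hom\big(H^n(Q),H^{d'}(N_{w',\theta'})\big)=\Hom(Q,N_{w',\theta'}[d'-n]).
\]
Distinct simple modules with the same pair form a direct sum inside $H^{d'}(N_{w',\theta'})$. It follows that $Q^n$ has at most $\|Q\|$ indecomposable summands $P(V)$, and that the pair of each such $V$ has orbit $\mathfrak o$.

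Each such $V$ has level at most $d$, and by (II) its level is not $d$, because $n>d$. By Proposition~\ref{prop:embed} and induction, $P(V)$ is supported on $\mathfrak o$ and $\|P(V)\|\leq c_{d-1}$. So the complex $Q'$ obtained by deleting $Q^n$ is supported on $\mathfrak o$, and
\[
\|Q'\|\leq\|Q\|+\|Q^n\|\leq(1+c_{d-1})\|Q\|.
\]
After $d$ such steps only $C^d_{w,\theta}$ remains, and the claim is proved.

The length of $H^*(N_{w,\theta})$ is $\sum_V\dim\Hom^*(P(V),N_{w,\theta})$. Group the simple modules $V$ according to their pairs. By the claim and Proposition~\ref{prop:embed}, at most $|W|^2$ pairs contribute, and each contributes at most $c_\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $e_i$ be the maximum of $\dim H^i(H^F,V\otimes\chi)$ over all simple modules $V$. Since $\Ext^i_{H^F}(V,\chi)=H^i(H^F,V^\vee\otimes\chi)$, we must show that $e_i\leq C(r,i)\kappa(H)$. For $i=0$ this is \eqref{eq:final}.

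Let $(w,\theta)$ be the pair of $V$ and put $d=|w|$. Proposition~\ref{prop:embed} gives a triangle
\[
V\longrightarrow N_{w,\theta}[d]\longrightarrow K
\]
in which $K$ has no cohomology in negative degrees. By Proposition~\ref{prop:length}, $H^*(K)$ has length at most a bounded number $c$. For $i\geq1$, d\'evissage gives
\[
\dim H^{i-1}(H^F,K\otimes\chi)\leq c\max_{j<i}e_j.
\]
The long exact sequence, together with Theorem~\ref{thm:estimate} in degree $d+i$ and \eqref{eq:beta}, now yields
\[
e_i\leq2^i\,4^r\,30^\nu\,\kappa(H)+c\max_{j<i}e_j.
\]
The theorem follows by induction on $i$. \qed

\appendix

\section{Necessity of the hypotheses}\label{app}

Both examples below already occur for $k=\mathbb{C}$.

\subsection{The factor $\kappa(H)$}
Let $a$ divide $q-1$. Take $G=\GL_2$ and $H=\{\diag(t^{a+1},t)\}$. This connected subgroup acts on $\mathbb{P}^1$ by $z\mapsto t^az$, so it is spherical and $\kappa(H)=a$. The group $H^F$ has $a+2$ orbits on $\mathbb{P}^1(\F_q)$. Hence the Steinberg representation has an $(a+1)$-dimensional space of $H^F$-fixed vectors. No bound in terms of $G$ alone is possible, and the growth in $\kappa(H)$ is at least linear.

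\subsection{Sphericity}
Suppose that $H$ has infinitely many orbits on $G/B$. Then the number of $H^{F^n}$-orbits on $(G/B)^{F^n}$ is unbounded as $n$ varies. The complex permutation representation on $(G/B)^{F^n}$ has length at most $|W|$. So the spaces of $H^{F^n}$-fixed vectors in its irreducible constituents have unbounded dimension.

\end{document}
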